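# Scaling limits of critical branching and coagulation without regular variation hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iyer, Leger and Pego proved that the fundamental solution of the Smoluchowski equation associated with a critical branching mechanism has a self-similar limit only if the mechanism is regularly varying. We prove this for every finite-measure solution, without Grey's condition and without assuming tightness. The proof also covers Galton–Watson and Markov branching processes, where it answers a question of Pakes. For solutions of finite mass we then remove all restrictions on the normalization and determine all possible limits. They form two infinite-dimensional families, and a single critical process realizes every member of both.

## 1. Introduction

### 1.1 Setting

Let $\mathfrak B$ be the set of nonzero functions
$$\Psi(u)=cu+\beta u^2+\int_0^\infty(e^{-ux}-1+ux)\,\pi(dx),\qquad c,\beta\ge0,\quad \int (x\wedge x^2)\,\pi(dx)<\infty .$$
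Equivalently, $\Psi(0+)=0$ and $\Psi'$ is a nonzero Bernstein function. We call $\Psi$ critical if $c=0$. We write $\Phi_t$ for the flow of $\dot u=-\Psi(u)$, and $RV_p$ for regular variation at $0$ with index $p$.

We treat three models. Each gives finite measures $\nu_t$ on $(0,\infty)$, and we put
$$\varphi_t(q)=\int(1-e^{-qx})\,\nu_t(dx),\qquad \eta_t=\varphi_t(\infty).$$

* **(S)** $\Psi\in\mathfrak B$ is critical, and $(\nu_t)_{t>0}$ is any nonzero finite-measure weak solution of the generalized Smoluchowski equation of Bertoin and Le Gall [1]. By [4, Theorem 3.2], this means exactly that $\partial_t\varphi_t=-\Psi(\varphi_t)$. Under Grey's condition $\int^\infty du/\Psi(u)<\infty$, one such solution is the *fundamental solution* $\varphi_t=\Phi_t$.
* **(GW)** $Z_n$ is a critical Galton–Watson process with $Z_0=1$ and offspring generating function $g(s)\not\equiv s$. Here $\nu_n$ is the law of $Z_n$ restricted to $(0,\infty)$, and $\Psi(u)=g(1-u)-(1-u)$ on $[0,1]$.
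* **(M)** The same as (GW), for the continuous-time Markov branching process with unit branching rate.

A **scaling limit** is a finite, nonconstant function $H$ such that, for some $a_n,\lambda_n>0$,
$$\varphi_n(\lambda_nq)/a_n\longrightarrow H(q)\qquad\text{for all }q>0. \tag{1.1}$$
We require convergence only along the integers.

For $a_n=\eta_n$, (1.1) concerns the normalized cluster size distribution, or the law of $\lambda_nZ_n$ given survival. For the fundamental solution and general $a_n$, it concerns the continuous-state branching process started from mass $1/a_n$: the Laplace transform of $\lambda_n$ times the population tends to $e^{-H}$. The same reading holds in (GW) and (M) with $\lfloor1/a_n\rfloor$ ancestors.

The generalized Mittag-Leffler profiles are
$$M_{r,\rho}(q)=(1+q^{-r\rho})^{-1/r},\qquad r,\rho\in(0,1].$$

### 1.2 Previous results

Menon and Pego [8] classified the scaling limits for $\Psi(u)=u^2$. Iyer, Leger and Pego [4] proved the following for weak convergence of the rescaled $\nu_t$ to a nonzero finite measure, which forces $a_t\sim c\,\eta_t$.

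* *Assuming* $\Psi\in RV_{1+r}$ with $r\in(0,1]$, a solution has such a limit if and only if $\varphi_1\in RV_\rho$ for some $\rho\in(0,1]$. Equivalently, $\int_0^xy\,\nu_1(dy)$ is regularly varying at infinity with index $1-\rho$. The limit is $M_{r,\rho}$ up to scaling (Theorem 5.1).
* For the *fundamental solution*, under Grey's condition, regular variation of $\Psi$ is necessary (Theorem 6.1). For the process started from a large mass, necessity is proved under the extra hypothesis that the extinction probabilities converge to the limit's atom at zero, which lies in $(0,1)$ (Theorem 7.2).

Ren, Yang and Zhao [10] obtained related continuous-state results.

For (GW), Slack [12, 13] proved that a nondegenerate conditional limit with the particular norming $\lambda_n=\mathbb P(Z_n>0)$ exists if and only if $\Psi\in RV_{1+r}$ with $r\in(0,1]$. Pakes [9] proved the analogue for (M), and asked whether necessity holds for a general norming [9, Remark 6.1]. The discrete-state question is recorded as open in [4, 10], and I know of no later solution.

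The study of limits with a growing number of ancestors goes back to Lamperti [7]. Along *subsequences* of times, a single critical process can produce every critical or subcritical continuous-state branching process [5]. That result does not say which limits can occur along the full sequence.

### 1.3 New results

**Theorem 1 (rigidity).** *In any of the three models, let $H$ be a scaling limit that is not of the form $cq^\theta$. Suppose that $a_{n+1}/a_n\to1$ or $\lambda_{n+1}/\lambda_n\to1$. Then there are $r,\rho\in(0,1]$ such that*
$$\Psi\in RV_{1+r},\qquad\varphi_1\in RV_\rho, \tag{R}$$
*and there are $A,B>0$ such that*
$$H(q)=A\,M_{r,\rho}(Bq),\qquad \eta_n/a_n\to A,\qquad\varphi_1(\lambda_n)\sim B^\rho\eta_n .$$
*Conversely, if (R) holds and $\varphi_1(\lambda_n)\sim\eta_n$, then $\varphi_n(\lambda_nq)/\eta_n\to M_{r,\rho}(q)$.*

The converse is known [4, 9, 12]. The new part is the necessity of (R).

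**Corollary 2.** *In any of the three models, suppose that $\nu_n((0,x/\lambda_n])/\eta_n\to F(x)$ at the continuity points of a nonconstant nondecreasing function $F$ on $(0,\infty)$. Then (R) holds, and $F$ is a proper distribution function on $(0,\infty)$ with $\int(1-e^{-qx})\,dF(x)=M_{r,\rho}(Bq)$. In (GW) and (M), $\rho=1$ and $\lambda_n\sim B\,\mathbb P(Z_n>0)$.*

Thus the hypothesis of [4, Theorem 5.1] becomes a conclusion, [4, Theorem 6.1] extends to all solutions, and Pakes' question has an affirmative answer.

Next we drop every assumption on $a_n$ and $\lambda_n$. Define two classes of positive functions on $(0,\infty)$:
$$\mathcal S=\{H:\ \Theta(q)H'(q)=H(q)\text{ for some }\Theta\in\mathfrak B\text{ with }\Theta(u)\ge u\text{ for all }u\},$$
$$\mathcal P=\{H:\ qH'(q)=\Theta(H(q))\text{ for some }\Theta\in\mathfrak B\text{ with }\Theta(u)\le u\text{ for all }u\}.$$
Equations of these two types are familiar from quasi-stationary laws [6] and from Grey's martingale limits [3].

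Say that the model has *finite mass* if $\varphi_1'(0+)<\infty$. This always holds for the fundamental solution, for (GW) and for (M).

**Theorem 3 (classification).**

*(a) If the mass is finite, every scaling limit belongs to $\mathcal S\cup\mathcal P$.*

*(b) There is a critical $\Psi_*\in\mathfrak B$, satisfying Grey's condition and not regularly varying at $0$, with the following property. For every $H\in\mathcal S\cup\mathcal P$ there are $a_t,\lambda_t>0$ such that $\Phi_t(\lambda_tq)/a_t\to H(q)$ as $t\to\infty$ through all real values. There are also processes of types (GW) and (M) whose set of scaling limits is all of $\mathcal S\cup\mathcal P$.*

For example, $\mathcal S$ contains every $M_{r,\rho}$, the stable exponents $q^\theta$ with $0<\theta\le1$, and the gamma exponent $\log(1+q)$. The Poisson exponent $1-e^{-q}$ lies in neither class, so it is never a limit. Part (b) also shows that the extra hypothesis of [4, Theorem 7.2] and the ratio condition in Theorem 1 cannot simply be deleted.

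**Theorem 4.** *Let the mass be finite, and let $H$ be a scaling limit.*

*(a) If $H(q)=cq^\theta$ with $\theta<1$, and $a_{n+1}/a_n\to1$, then $\Psi\in RV_1$.*

*(b) Suppose that $\Psi(u)=O(u^{1+\gamma})$ as $u\to0$, for some $\gamma>0$. Then, whatever the normalization, $H(q)=cq$ or $H(q)=A\,M_{r,1}(Bq)$.*

The hypothesis of (b) holds whenever the offspring law, or the restriction of $\pi$ to $(1,\infty)$, has a finite moment of some order greater than one.

The use of compactness for rescaled mechanisms comes from [4], and the use of the identity $\Phi_t'=\Psi(\Phi_t)/\Psi$ from [9, 10]. The construction in Section 5 is of Doeblin type, as in [5]. The main new tools are Lemma 6 and the counting argument in Section 4. For standard facts on regular variation and Bernstein functions see [2, §1.5] and [11, Chapter 3].

## 2. Preliminaries

### 2.1 Reduction to one iteration

In each model there is a probability generating function $G$, with $G'(1)=1$ and $G(s)\not\equiv s$, such that $S(u)=1-G(1-u)$ satisfies
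$$\varphi_{n+1}=S\circ\varphi_n\ \text{ for large }n,\qquad \psi(u):=u-S(u)\sim\Psi(u)\ \text{ as }u\to0 .$$

In (GW) take $G=g$. In (M) take $G(s)=\mathbb E s^{Z_1}$; the backward equation gives $S=\Phi_1$ on $[0,1]$. In (S) take $G(s)=1-\Phi_1(1-s)$. Its Taylor coefficients are nonnegative, because $\Phi_1$ is a Bernstein function [4, Proposition 3.7] and $\Phi_1(1)\le1$. Also $\eta_{n+1}=\Phi_n(\eta_1)\le1$ for large $n$.

In the last two cases we have $u-\Psi(u)\le\Phi_s(u)\le u$ for $s\le1$, and $v^2\Psi(u)\le\Psi(vu)\le\Psi(u)$ for $v\le1$. Hence $\psi(u)=\int_0^1\Psi(\Phi_s(u))\,ds\sim\Psi(u)$. The same bounds show that $\varphi_t/\varphi_{\lfloor t\rfloor}\to1$ uniformly in $q$, so limits along the integers extend to real times.

After a shift of time we may assume that
$$\varphi_n=S^n\circ\varphi_0,\qquad \varphi_0(\infty)\le1,$$
where $S^n$ is the $n$th iterate. Since $S(u)\sim u$, all the $\varphi_n$ are asymptotically equivalent at $q=0$. Since $S(u)<u$ for $u>0$, we have $\eta_n\to0$. Hence $\varphi_{n+1}/\varphi_n\to1$ uniformly on $(0,\infty]$.

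### 2.2 Compactness

Put
$$f(u)=\frac{\psi(u)}u=\int_0^1\bigl(1-G'(1-su)\bigr)ds,\qquad f_u(v)=\frac{f(uv)}{f(u)} .$$
The function $f$ is increasing and concave, with $f(0+)=0$ and $f(1)<1$. Every positive nondecreasing concave function $k$ on an interval with left endpoint $0$ satisfies
$$\min(1,v)\le k(uv)/k(u)\le\max(1,v). \tag{2.1}$$
We use this for $f$, $\varphi_n$ and $H$.

Consider a locally bounded sequence of smooth functions, all of whose derivatives have constant sign. Such a sequence is precompact in $C^\infty_{\rm loc}$. Indeed, each derivative is monotone, so it is bounded by difference quotients of the preceding one, and Arzelà–Ascoli applies.

Hence every sequence $u_j\to0$ has a subsequence along which $f_{u_j}$ converges in $C^\infty_{\rm loc}(0,\infty)$. Let $\Omega$ be the set of all such limits. The signs of the derivatives of $\psi$, together with (2.1), show that
$$\Omega\subset\mathcal H:=\{\Theta(v)/v:\ \Theta\in\mathfrak B\}.$$
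The set $\Omega$ is invariant under $h\mapsto h(c\,\cdot)/h(c)$ for $c>0$.

Each $h\in\mathcal H$ is positive, analytic, nondecreasing and concave. So either $h$ is constant or $h'>0$ everywhere. If $h\in\mathcal H$, $c\in\mathbb R$ and $h-c>0$, then $h-c\in\mathcal H$.

### 2.3 Elasticities

Write $\mathcal Ek(q)=qk'(q)/k(q)$, and put
$$K(q)=\frac{\mathcal E\varphi_0(q)}{f(\varphi_0(q))}=\frac{q\varphi_0'(q)}{\psi(\varphi_0(q))}.$$

**Lemma 5.** *For all $n$ and all $q>0$,*
$$S'(\varphi_0(q))\le\frac{\mathcal E\varphi_n(q)}{f(\varphi_n(q))\,K(q)}\le1 .$$

*Proof.* Let $u_j=\varphi_j(q)$, so that $u_j-u_{j+1}=\psi(u_j)$. The mean value theorem and the convexity of $\psi$ give
$$S'(u_j)\le\psi(u_{j+1})/\psi(u_j)\le S'(u_{j+1}).$$
Multiplying over $j<n$ and using $S'\le1$, we get
$$(S^n)'(u_0)\le\psi(u_n)/\psi(u_0)\le(S^n)'(u_0)/S'(u_0).$$
Now apply the chain rule. ∎

Suppose that (1.1) holds. Then $H$ is a nonconstant Bernstein function. So it is analytic, $H>0$, $H'>0$, and
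$$E:=\mathcal EH\in(0,1].$$
The convergence in (1.1) holds in $C^\infty_{\rm loc}$. Our conclusions are unaffected by multiplying $H$ by a constant, or by replacing $a_n$ with an equivalent sequence. We therefore normalize
$$a_n=\varphi_n(\lambda_n),\qquad H(1)=1 .$$

Then $a_n\le\eta_n\to0$. Lemma 5 gives $\mathcal E\varphi_n(\lambda_n)\le f(a_n)/f(\varphi_0(\lambda_n))$. The left side tends to $E(1)>0$, so $\lambda_n\to0$. Lemma 5 and (2.1) now yield
$$f(a_nH(q))\,K(\lambda_nq)\to E(q)\quad\text{locally uniformly.} \tag{2.2}$$

Finally, $a_{n+1}/a_n\sim\varphi_n(\lambda_{n+1})/a_n$. Since $\varphi_n$ is monotone and $H$ is strictly increasing, (1.1) gives
$$a_{n+1}/a_n\to1\iff\lambda_{n+1}/\lambda_n\to1. \tag{2.3}$$

### 2.4 A short-time lemma

The error in (1.1) is measured by
$$D_n=\sup_{m\ge n}\ \sup_{1/4\le q\le4}\left|\log\frac{\varphi_m(\lambda_mq)}{a_mH(q)}\right|\longrightarrow0 .$$

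**Lemma 6.** *Suppose that $H$ is not a power. Consider a sequence of pairs $n<n'$ with $n\to\infty$, and put*
$$s=(n'-n)f(a_n),\qquad b=\log(\lambda_n/\lambda_{n'}),\qquad d=s+|b| .$$
*If $d\to0$, $D_n/d\to0$ and $f_{a_n}\to h$, then $h\circ H\in\operatorname{span}\{1,E\}$.*

*Proof.* Fix $q\in[1/2,2]$, and let $u_j=\varphi_j(\lambda_nq)$ for $n\le j\le n'$. By (2.1), $f(u_j)\le2f(a_n)$, so $1-2s\le u_j/u_n\le1$. Hence $f(u_j)/f(a_n)\to h(H(q))$ uniformly in $j$, and
$$\log\frac{u_{n'}}{u_n}=\sum_{j=n}^{n'-1}\log(1-f(u_j))=-s\,h(H(q))+o(d).$$

On the other hand, $u_{n'}=\varphi_{n'}(\lambda_{n'}e^bq)$, so
$$\log\frac{u_{n'}}{u_n}=\log\frac{a_{n'}}{a_n}+\log\frac{H(e^bq)}{H(q)}+O(D_n)=\log\frac{a_{n'}}{a_n}+bE(q)+o(d).$$

Pass to a subsequence along which $(s,b)/d\to(s_0,b_0)$; this limit is not $(0,0)$. Comparing the two formulas at two values of $q$ shows that $s_0\,h\circ H+b_0E$ is constant on $[1/2,2]$. By analyticity it is constant on $(0,\infty)$. Since $H$ is not a power, $E$ is not constant, so $s_0\neq0$. ∎

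## 3. Proof of Theorem 1 and Corollary 2

By (2.3), both $a_{n+1}/a_n$ and $\lambda_{n+1}/\lambda_n$ tend to $1$.

**Step 1: $h\circ H\in\operatorname{span}\{1,E\}$ for every $h\in\Omega$.**

Since $a_n\to0$ and $a_{n+1}/a_n\to1$, (2.1) shows that $f_{a_n}\to h$ along some subsequence. For $n$ in this subsequence, let $n'>n$ be the first index for which $d\ge\sqrt{D_n}$. It exists because $s\to\infty$ as $n'\to\infty$. By minimality,
$$\sqrt{D_n}\le d\le\sqrt{D_n}+f(a_n)+\sup_{j\ge n}|\log(\lambda_{j+1}/\lambda_j)| .$$
So Lemma 6 applies.

**Step 2: $f\in RV_r$ for some $r\in[0,1]$.**

If $\Omega=\{1\}$, this holds with $r=0$. Otherwise fix a nonconstant $h\in\Omega$. By Step 1, $\operatorname{span}\{1,h\circ H\}=\operatorname{span}\{1,E\}$. So every member of $\Omega$ agrees with an element of $\operatorname{span}\{1,h\}$ on the range of $H$, and by analyticity on all of $(0,\infty)$.

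Apply this to $h(c\,\cdot)/h(c)$ and differentiate. We find that $h'(cv)/h'(v)$ is independent of $v$, for every $c>0$. Hence $h'(v)=Cv^{r-1}$. Positivity of $h$ near $0$ gives $r>0$, and concavity gives $r\le1$. Consequently
$$\Omega\subset\{1-p+pv^r:\ 0\le p\le1\}.$$

Let $\kappa(x)=\mathcal Ef(e^{-x})$. If $x_j\to\infty$ and $f_{e^{-x_j}}\to1-p+pv^r$, then $C^2$ convergence gives
$$\kappa(x_j)\to rp,\qquad\kappa'(x_j)\to-r^2p(1-p).$$
By compactness, all limit points of $\kappa$ at infinity lie in $[0,r]$, and
$$\kappa'+\kappa(r-\kappa)\to0\qquad(x\to\infty).$$

Suppose that $\liminf\kappa<c<\limsup\kappa$. Then $0<c<r$, and there are arbitrarily large $x$ with $\kappa(x)=c$ and $\kappa'(x)\ge0$. This contradicts the last display. So $\kappa$ converges, and $f$ is regularly varying. Then $\Omega=\{h\}$ with $h$ a power, and the index is $r$.

**Step 3: the profile and the data.**

By (2.2) and Step 2,
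$$\frac{K(\lambda_nq)}{K(\lambda_n)}\to\frac{E(q)}{E(1)H(q)^r}\quad\text{locally uniformly.}$$
Since $\lambda_n\to0$ and $\lambda_{n+1}/\lambda_n\to1$, the ratio $K(xq)/K(x)$ has the same limit as $x\to0$. The limit is therefore multiplicative in $q$. So for some real $p$,
$$K\in RV_{-p},\qquad E(q)=E(1)H(q)^rq^{-p}.$$

If $r=0$, then $E\le1$ forces $p=0$, and $H$ is a power. Hence $r>0$.

The function $w=H^{-r}$ satisfies $qw'=-rE(1)q^{-p}$. Positivity of $w$ on $(0,\infty)$ forces $p>0$ and $w=A_0+B_0q^{-p}$, with $A_0\ge0$ and $B_0>0$. Since $H$ is not a power, $A_0>0$. Put $\rho=p/r=E(0+)\le1$. Then $H=A\,M_{r,\rho}(B\,\cdot)$, where
$$A_0=A^{-r},\qquad B_0=A^{-r}B^{-r\rho}.$$

Let $\zeta(u)=\int_u^1dv/\psi(v)$. We have $(\zeta\circ\varphi_0)'(q)=-K(q)/q$. Karamata's integration theorem gives $\zeta\in RV_{-r}$ and $\zeta\circ\varphi_0\in RV_{-p}$. The inverse $\zeta^{-1}$ is regularly varying at infinity with index $-1/r$. Hence $\varphi_0\in RV_\rho$, and (R) is proved.

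**Step 4: the normalization and the converse.**

Assume (R). The increment $\zeta(S(u))-\zeta(u)$ lies between $1$ and $(1-f(u))^{-2}$. Since $\varphi_j\le\eta_j\to0$,
$$\zeta(\varphi_n(q))=\zeta(\varphi_0(q))+n+o(n)\quad\text{uniformly in }q\in(0,\infty]. \tag{3.1}$$
In particular $\zeta(\eta_n)\sim n$.

If $\varphi_0(\lambda_n)\sim\eta_n$, then (3.1) gives $\zeta(\varphi_n(\lambda_nq))/\zeta(\eta_n)\to1+q^{-r\rho}$. Applying $\zeta^{-1}$ proves the converse.

For the normalization in the direct statement, (1.1) and (3.1) give
$$(1+o(1))\frac{\zeta(\eta_n)}{\zeta(a_n)}+(q^{-r\rho}+o(1))\frac{\zeta(\varphi_0(\lambda_n))}{\zeta(a_n)}\to A_0+B_0q^{-r\rho}.$$
Both ratios are nonnegative, hence bounded. Using two values of $q$, we see that they tend to $A_0$ and $B_0$. Applying $\zeta^{-1}$ gives $\eta_n/a_n\to A$ and $\varphi_0(\lambda_n)/\eta_n\to B^\rho$. ∎

*Proof of Corollary 2.* By dominated convergence, (1.1) holds with $a_n=\eta_n$ and
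$$H(q)=q\int_0^\infty e^{-qx}(1-F(x))\,dx .$$
This $H$ is nonconstant, by uniqueness of Laplace transforms. It is bounded, so it is not a power. Also $\eta_{n+1}/\eta_n\to1$. Theorem 1 applies and gives $A=1$. Thus $H(0+)=0$ and $H(\infty)=1$, so $F$ is proper. In (GW) and (M) we have $\varphi_1(q)\sim q$, which gives the last assertion. ∎

## 4. Proof of Theorem 3(a)

Rescaling $q$ and $\lambda_n$, assume that $\varphi_0'(0+)=1$. Then $\varphi_0(q)\le q$, and as $q\to0$ we have $\varphi_0(q)\sim q$ and $K(q)\sim1/f(q)$. So (2.2) becomes
$$f(a_nH(q))/f(\lambda_nq)\to E(q). \tag{4.1}$$
If $f_{a_n}\to h$ and $f_{\lambda_n}\to k$ along a subsequence, it follows that
$$E(1)\,h\circ H=E\cdot k. \tag{4.2}$$

We also have
$$1-nf(\lambda_nq)\le\varphi_n(\lambda_nq)/\varphi_0(\lambda_nq)\le1 .$$
So if $nf(\lambda_n)\to0$ along a subsequence, then $H(q)=q$. Therefore, when $H$ is not linear, there is $\delta>0$ such that for large $n$
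$$nf(\lambda_n)\ge\delta,\qquad \delta f(\lambda_n)\le f(a_n)\le f(\lambda_n). \tag{4.3}$$

Define the *levels* $L_i=\{u:2^{-i-1}<f(u)\le2^{-i}\}$ for $i\ge0$. Call $u\le1/2$ *$\delta$-steep* if $f(2u)\ge(1+\delta)f(u)$.

**Lemma 7.** *For $\delta,\varepsilon>0$ there is $C(\delta,\varepsilon)$ such that the $\delta$-steep points of any level can be partitioned into at most $C(\delta,\varepsilon)$ sets, called cells, on each of which $\log u$ varies by at most $\varepsilon$.*

*Proof.* If $u_1<\dots<u_m$ are steep points of one level with $u_{j+1}\ge2u_j$, then $(1+\delta)^{m-1}\le2$. For a maximal such family, the intervals $[u_j/2,2u_j]$ cover all the steep points of the level. Subdivide these intervals. ∎

We use two membership criteria.

* If $1/E\in\mathcal H$, then $H\in\mathcal S$, because $1/E\ge1$.
* If $E=h\circ H$ with $h\in\mathcal H$, then $H\in\mathcal P$. Indeed, $E$ is then nondecreasing, so $H$ is unbounded, and $h(\infty)=E(\infty)\le1$.

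Suppose, for a contradiction, that $H\notin\mathcal S\cup\mathcal P$. Then $H$ is not a power. By the two criteria, neither $h$ nor $k$ in (4.2) can be constant. By compactness, after decreasing $\delta$, both $a_n$ and $\lambda_n$ are $\delta$-steep for all large $n$, and (4.3) holds.

**Counting.** Fix $\varepsilon>0$ and a large $N$. To each $n\in[N,2N]$ assign the pair of cells containing $(\lambda_n,a_n)$.

If $\lambda_n\in L_i$, then (4.3) shows that $2^i\le2N/\delta$, and that $a_n$ lies in one of boundedly many levels starting with $L_i$. So each $i$ accounts for at most $C_\varepsilon$ pairs of cells, where $C_\varepsilon$ does not depend on $i$ or $N$. The sum of $2^i$ over all the pairs that occur is therefore at most $4C_\varepsilon N/\delta$.

Put $c_\varepsilon=\delta/(8C_\varepsilon)$. By the pigeonhole principle, some pair of cells, whose first cell lies in a level $L_i$, is assigned to more than $c_\varepsilon2^i$ values of $n$. Since $\lambda_n\to0$, this $i$ tends to infinity with $N$.

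Let $n<n'$ be the first and last of these values. For large $N$ we have $n'-n\ge c_\varepsilon2^{i-1}$. So, in the notation of Lemma 6,
$$s\ge c_\varepsilon\delta/4,\qquad|b|\le\varepsilon .$$
To bound $s$ from above, let $u_j=\varphi_j(\lambda_n)$. By (2.1), $u_{n'}\ge e^{-\varepsilon}a_{n'}\ge e^{-2\varepsilon}a_n$. Therefore
$$2\varepsilon\ge\log\frac{u_n}{u_{n'}}\ge\sum_{j=n}^{n'-1}f(u_j)\ge e^{-2\varepsilon}s .$$

**Conclusion.** Let $\varepsilon\to0$ along a sequence, choosing $N=N(\varepsilon)\to\infty$ so large that also $D_N\le\varepsilon c_\varepsilon$. The resulting pairs $n<n'$ satisfy $d\to0$ and $D_n/d\to0$. Pass to a subsequence along which $f_{a_n}\to h$ and $f_{\lambda_n}\to k$. Lemma 6 and (4.2) give constants $c_1,c_2$ with
$$E\cdot k=E(1)\,h\circ H=c_1+c_2E .$$

If $c_1>0$, then $1/E=(k-c_2)/c_1\in\mathcal H$, so $H\in\mathcal S$.

If $c_1\le0$, then $c_2>0$. In this case $E=\tilde h\circ H$ with $\tilde h=(E(1)h-c_1)/c_2\in\mathcal H$, so $H\in\mathcal P$.

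Both cases are contradictions. ∎

## 5. Proof of Theorem 3(b)

Both classes are closed under multiplication by positive constants, so we consider only $H$ with $H(1)=1$. Such an $H$ in $\mathcal S$ or in $\mathcal P$ is determined by a function $h\in\mathcal H$ through, respectively,
$$\log H(q)=\int_1^q\frac{dv}{vh(v)}\quad(h\ge1),\qquad\qquad\int_1^{H(q)}\frac{dv}{vh(v)}=\log q\quad(h\le1). \tag{5.1}$$
In both cases $H$ depends continuously on $h$, for locally uniform convergence on $(0,\infty)$.

**A countable dense family.** The function $\chi(z)=(e^{-z}-1+z)/z$ increases from $0$ to $1$. A *step* is a function
$$\sigma(v)=c_0+\sum_{l=1}^mc_l\chi(x_lv),\qquad m\ge1,\quad\sum_{l=0}^mc_l=1,$$
where all $c_l$ and $x_l$ are positive rationals. It increases from $\sigma(0)\in(0,1)$ to $1$.

Every $h\in\mathcal H$ has the form $h(v)=c+\beta v+\int\chi(xv)\,x\pi(dx)$. The integral can be truncated and discretized. Moreover, locally uniformly in $v$,
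$$\chi(xv)\to1\ \ (x\to\infty),\qquad\chi(xv)\to0\ \text{ and }\ \tfrac2x\chi(xv)\to v\ \ (x\to0).$$

If $h\ge1$, then $c\ge1$. Placing the weight $c-1$ at a large $x$ shows that $h$ is a limit of functions $\sigma/\sigma(0)$.

If $h\le1$, then $\beta=0$ and $c+\int x\,\pi(dx)\le1$. Placing the missing weight at a small $x$ shows that $h$ is a limit of steps.

Let $\operatorname{dist}$ be a metric for locally uniform convergence. For a fixed mechanism, $H$ is a limit as $t\to\infty$ if and only if
$$\inf_{\lambda>0}\operatorname{dist}\bigl(\Phi_t(\lambda\,\cdot)/\Phi_t(\lambda),\,H\bigr)\to0 .$$
The infimum is $1$-Lipschitz in $H$, so the set of such $H$ is closed. It therefore suffices to realize, for each step $\sigma$, the two functions (5.1) with $h=\sigma/\sigma(0)$ and $h=\sigma$ respectively.

**The mechanism.** List the steps as $\sigma_1,\sigma_2,\dots$, with each step occurring infinitely often. Let $j^+$ be the first index after $j$ with $\sigma_{j^+}=\sigma_j$. Put
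$$w_1=1,\qquad w_{j+1}=\sigma_j(0)w_j,\qquad T_j=j/w_j,\qquad R_j=4T_{j^+}.$$
Then $w_j\downarrow0$ and $T_j\uparrow\infty$. Choose $\ell_j>0$ inductively, so small that
$$\ell_je^{R_j}+\sum_{i<j}w_i\bigl(\sigma_i(\ell_je^{R_j}/\ell_i)-\sigma_i(0)\bigr)\le2^{-j}w_{j+1}$$
and
$$1-\sigma_j(\ell_ie^{-R_i}/\ell_j)\le2^{-j}w_{i+1}\qquad\text{for all }i<j .$$
Define $\Psi_*(u)=uf_*(u)$, where
$$f_*(u)=u+\sum_{j\ge1}w_j\bigl(\sigma_j(u/\ell_j)-\sigma_j(0)\bigr).$$
Since $\sum_jw_j(1-\sigma_j(0))=1$, this is a critical mechanism with $\beta=1$ and $\int x\,\pi(dx)=1$. It satisfies Grey's condition because $\Psi_*(u)\ge u^2$.

By telescoping,
$$f_*(\ell_jv)-w_j\sigma_j(v)=\ell_jv+\sum_{i<j}w_i\bigl(\sigma_i(\ell_jv/\ell_i)-\sigma_i(0)\bigr)-\sum_{i>j}w_i\bigl(1-\sigma_i(\ell_jv/\ell_i)\bigr).$$
For $|\log v|\le R_j$, the positive and the negative contributions are each at most $2^{-j}w_{j+1}$. Since $w_j\sigma_j\ge w_{j+1}$,
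$$\left|\frac{f_*(\ell_jv)}{w_j\sigma_j(v)}-1\right|\le2^{-j}\qquad\text{for }|\log v|\le R_j. \tag{5.2}$$
In particular, $\Psi_*$ is not regularly varying.

**Convergence.** Fix a step $\sigma$. For each large $t$ there is $j=j(t)$ with $\sigma_j=\sigma$ and $T_j\le t<T_{j^+}$. Then $j\to\infty$ as $t\to\infty$, and
$$j\le w_jt\le R_j/4 .$$
By (5.2), within the window $|\log(u/\ell_j)|\le R_j$ the flow moves $\log u$ at a speed between $\sigma(0)w_j/2$ and $2w_j$. Start with $|\log(u/\ell_j)|\le R_j/2$, and run the flow forward or backward for time $t$. The trajectory stays in the window, and $\log u$ changes by at least $\sigma(0)j/2$.

We also use the exact identity
$$\mathcal E\Phi_t(u)=f_*(\Phi_t(u))/f_*(u). \tag{5.3}$$

First take $\lambda_t=\ell_j$. Then $\Phi_t(\lambda_tq)$ lies in the window, and $\Phi_t(\lambda_tq)/\ell_j\to0$. By (5.2) and (5.3), $\mathcal E\Phi_t(\lambda_tq)\to\sigma(0)/\sigma(q)$ locally uniformly. On integrating, $\Phi_t(\lambda_tq)/\Phi_t(\lambda_t)$ converges to the first function in (5.1), with $h=\sigma/\sigma(0)$.

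Next define $\lambda_t$ by $\Phi_t(\lambda_t)=\ell_j$, using the backward flow. Then $\lambda_tq$ lies in the window, and $\lambda_tq/\ell_j\to\infty$. By (2.1), $y_t(q)=\Phi_t(\lambda_tq)/\ell_j$ lies between $1$ and $q$. So (5.2) and (5.3) give
$$qy_t'(q)=(1+o(1))\,y_t(q)\,\sigma(y_t(q))\quad\text{locally uniformly},\qquad y_t(1)=1 .$$
Hence $y_t$ converges to the second function in (5.1), with $h=\sigma$. This proves the claim for $\Psi_*$.

**Discrete state space.** For any nonconstant limit, (5.3) and $\Phi_t(\infty)\to0$ force $\lambda_t\to0$.

In (GW), the offspring generating function $1-\Phi_1(1-s)$ gives $\varphi_n(q)=\Phi_n(1-e^{-q})$. In (M), the offspring generating function $s+\Psi_*(1-s)/\Psi_*'(1)$ gives $\varphi_t(q)=\Phi_{t/\Psi_*'(1)}(1-e^{-q})$.

Since $1-e^{-q}\sim q$, (2.1) shows that both processes have every $H\in\mathcal S\cup\mathcal P$ as a scaling limit. By part (a) they have no others. ∎

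## 6. Proof of Theorem 4

We keep the normalization of Section 4.

### Part (a)

By (4.1), $f_{\lambda_n}(q)/f_{a_n}(q^\theta)\to1$. For $q>1$ put $m(q)=\limsup_{u\to0}f_u(q)\in[1,q]$. By (2.3), $\lambda_{n+1}/\lambda_n\to1$, so
$$m(q)=\limsup_nf_{\lambda_n}(q)\le m(q^\theta).$$
Iterating gives $m(q)\le q^{\theta^j}\to1$. Hence $f$ is slowly varying. ∎

### Part (b)

Assume that $H$ is not linear, so that (4.3) holds. Put $\tau_n=nf(\lambda_n)$.

**Step 1: there are a constant $\Lambda$ and infinitely many $N$ such that $\tau_n\le\Lambda$ for all $n\in[N,2N)$.**

Let $m_i=\int_{L_i}du/u$. The bound $f(u)=O(u^\gamma)$ gives $\sum_{i\le P}m_i=O(P)$.

Suppose that $n$ is large and $\lambda_n\in L_i$. By (4.3), $[a_n,\lambda_n]\subset L_i\cup\dots\cup L_{i+i_0}$ for a fixed $i_0$. Hence
$$\tilde m_i:=m_i+\dots+m_{i+i_0}\ge\log(\lambda_n/a_n)\ge nf(a_n)\ge\delta\tau_n .$$

Let $\Lambda\ge2$. Call an integer $p$ *bad* if $\tau_n>\Lambda$ for some $n\in[2^p,2^{p+1})$. For each large bad $p$ there is then $i<p$ with
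$$\Lambda/2<2^{p-i}<2\tilde m_i/\delta .$$
An interval $(x,y)$ with $x>0$ contains at most $y/x$ powers of two. So each $i$ accounts for at most $4\tilde m_i/(\delta\Lambda)$ values of $p$.

The number of bad $p\le P$ is thus at most $O(1)+CP/\Lambda$, with $C$ independent of $\Lambda$. Taking $\Lambda>C$ proves the claim.

**Step 2: a limiting flow.**

For $n$ in the blocks of Step 1, $a_n\ge\varphi_0(\lambda_n)(1-f(\lambda_n))^n\ge c\lambda_n$. If $f_{\lambda_n}\to1$ along a sequence of such $n$, then (4.1) would give $E\equiv1$. So, after decreasing $\delta$, these $\lambda_n$ are $\delta$-steep for large $N$.

Within one block, $\delta/(2N)\le f(\lambda_n)\le\Lambda/N$, so the $\lambda_n$ occupy boundedly many levels. By Lemma 7 there are $\ell_N>0$ and sets of integers $I_N\subset[N,2N)$ such that
$$|I_N|\ge c'N,\qquad\lambda_n\in[\ell_N,2\ell_N]\ \text{ for }n\in I_N,$$
with $c'>0$ independent of $N$. Along a subsequence, $Nf(\ell_N)\to\tau\in(0,\infty)$ and $f_{\ell_N}\to h\in\mathcal H$. Steepness gives $h(4)\ge1+\delta$, so $h$ is not constant.

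Let $V_s$ be the flow of $\dot v=-vh(v)$. The map $v\mapsto S(\ell_Nv)/\ell_N$ is an Euler step of size $f(\ell_N)$ for the vector field $-vf_{\ell_N}(v)$. On bounded intervals these fields converge uniformly to the Lipschitz field $-vh(v)$. So, by convergence of Euler's method,
$$S^{\lfloor xN\rfloor}(\ell_Nv)/\ell_N\to V_{\tau x}(v)\quad\text{locally uniformly in }v .$$

Let $X$ be the set of $x\in[1,2)$ such that $\lfloor xN\rfloor\in I_N$ for infinitely many $N$ in the subsequence. By Fatou's lemma it has measure at least $c'$. Passing to the limit in (1.1), we find for each $s\in\tau X$ a number $B(s)\in[1,2]$ with
$$H(q)=V_s(B(s)q)/V_s(B(s)). \tag{6.1}$$

**Step 3: identification of $h$.**

For all but countably many $s\in\tau X$, the point $(s,B(s))$ is not isolated in the graph of $B$. For such $s$, (6.1) gives $s_j\to s$ with $s_j\ne s$, and $b_j\to0$, such that $V_{s_j}(e^{b_j}q)/V_s(q)$ is independent of $q$.

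Take logarithms, divide by $|s_j-s|+|b_j|$, and pass to a subsequential limit. We find that a nontrivial linear combination of
$$h\circ V_s\qquad\text{and}\qquad\mathcal EV_s=(h\circ V_s)/h$$
is constant. The function $\mathcal EV_s$ is less than $1$. It is not constant, because $V_s(q)\le q$ excludes $V_s(q)=cq^\theta$ with $\theta<1$. Hence there are constants $c_1,c_2$, depending on $s$, with
$$\frac{c_1}{h(V_s(q))}+\frac{c_2}{h(q)}=1 .$$

Put $Y(t)=1/h(V_t(1))$ for $t>0$. Then
$$Y'(t)=\mathcal Eh(V_t(1))>0,\qquad c_1Y(t+s)+c_2Y(t)=1 .$$
It follows that $c_1\ne0$ and that $Y''/Y'$ has period $s$. A continuous function with uncountably many periods is constant. So $Y'=r-c_3Y$ for some constants $r$ and $c_3$.

This says that $vh'(v)=rh(v)-c_3$ on $(0,1)$, and by analyticity everywhere. Since $h\in\mathcal H$ is not constant,
$$h(v)=c_4+c_5v^r,\qquad c_4\ge0,\quad c_5>0,\quad 0<r\le1 .$$
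The function $w=V_s(q)^{-r}$ now solves the linear equation $\partial_sw=r(c_4w+c_5)$. So for $s>0$ we have $V_s(q)^{-r}=A_0+B_0q^{-r}$ with $A_0,B_0>0$. By (6.1), $H=A\,M_{r,1}(B\,\cdot)$. ∎
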